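\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheoremstyle{thm}{10pt}{10pt}{\itshape}{}{\bfseries}{.}{ }
{\thmnumber{#2.~}\thmname{#1}\thmnote{~\rm#3}}
\newtheoremstyle{rem}{10pt}{10pt}{\normalfont}{}{\bfseries}{.}{ }
{\thmnumber{#2.~}\thmname{#1}\thmnote{#3}}

\theoremstyle{thm}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{rem}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{parag}[subsection]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Symmetric span and Cook's problem]
{On the symmetric span of plane continua\\ and Cook's problem on nested curves}
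\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetric span of a plane continuum is the infimum of
the spans of the simple closed curves that surround it
(Theorem~\ref{t-inf}), and that it increases strictly under enclosure
(Theorem~\ref{t-mono}). The main step is a parity argument: two points of
a plane continuum that can turn around each other while staying a given
distance apart can also exchange places under the same constraint.
This answers Cook's question on nested curves for the symmetric span.
For Lelek's span, the question is reduced to an identity for a single
curve, which we prove only under an additional hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a continuum in the plane. The \emph{span} $\sigma(X)$,
introduced by Lelek \cite{Le1}, is the largest distance that two moving
points of $X$ can keep from each other if they have to visit the same
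set. The \emph{symmetric span} $s(X)$, introduced by Davis \cite{Da}, is
the largest distance they can keep if they have to exchange places.%
\footnote{Precise definitions are given in Subsection~\ref{p-spans}.
A \emph{continuum} is a nonempty compact connected set, and a
\emph{curve} is always a simple closed curve. A continuum $Y$
\emph{surrounds} $X$ if $X$ lies in a bounded component of the complement
of $Y$.}
H.~Cook asked whether there are two plane curves $J$ and $K$ such that
$J$ surrounds $K$ and yet $K$ has the larger span. This is Problem~173 of
the Houston Problem Book \cite{CIL}; see also \cite{Pe}. The expected
inequality
\begin{equation}
\label{e-cook}
\sigma(K)<\sigma(J)
\end{equation}
has been verified for several special types of pairs, see
\cite{Tk}, \cite{We}, \cite{Ha}. For instance, West \cite{We} showed that
the span of a convex curve is a lower bound for the span of every
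continuum that surrounds it.

\medskip
Two difficulties arise for general curves. First, a motion of two points
on $K$ has to be transferred to $J$, and there is no obvious continuous
way of pushing two points outwards without bringing them closer.
Secondly, the various kinds of motion are not equivalent in general.
Hoehn and Karassev \cite{HK} showed that span, semispan and symmetric
span are different functions already on the class of circles with an
arbitrary metric. Any equality between such quantities must therefore
use the plane.

\medskip
In this note we consider a third kind of motion, in which the two points
return to their initial positions after turning around each other. We
denote by $w(X)$ the corresponding distance.

In Theorems~\ref{t-curve} and~\ref{t-cont} we show that $w(X)=s(X)$ for
every plane continuum. In Theorem~\ref{t-mono} we obtain the sharp
estimate
\[
s(Y)\ge s(X)+2\,\dist(X,Y)
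\]
for arbitrary continua such that $Y$ surrounds $X$. Thus the analogue of
\eqref{e-cook} for the symmetric span is always true.

In Theorem~\ref{t-inf} we prove that for every plane continuum
\[
s(X)=\inf\big\{\sigma(J):\ J \text{ is a curve that surrounds } X\big\}
\, .
\]
This determines the best possible lower bound for the right-hand side of
\eqref{e-cook}, for every inner curve $K$.

\medskip
These results fall short of a complete solution of Cook's problem in its
original form. They show that \eqref{e-cook} holds for a given $K$ and
all $J$ if and only if $\sigma(K)=s(K)$ (Corollary~\ref{c-cook}). We
prove this identity under the hypothesis of Proposition~\ref{p-crit}, but
we do not know whether it holds for every plane curve.

\medskip
Section~\ref{s2} contains the identity $w=s$ for curves, which is the core
of the paper. Section~\ref{s3} deals with general continua and
monotonicity, and Section~\ref{s4} with the span of surrounding curves.
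The tools are classical: the direction of the chords of a curve, as used
by Hopf \cite{Ho}, separation properties of the annulus, and the degree
of proper maps. For a curve, $w$ is a version of the span defined by maps
of degree one (Remark~\ref{r-curve}), close to the monotone spans studied
in \cite{Ha2}. We recall this version, and its behaviour for nested
curves, being considered elsewhere under the name \emph{essential span},
although we cannot supply a reference. We claim no novelty for the
notion, nor for its monotonicity on curves.

\section{Turning and exchanging two points on a curve}
\label{s2}

The main result of this section is Theorem~\ref{t-curve}. We first fix
the definitions.

\begin{parag}[Notation]
We identify the plane with $\C$. We denote by $\pi_1,\pi_2$ the
projections of $\C\times\C$ on its factors, and by $\iota$ the involution
$\iota(x,y):=(y,x)$. Given a continuum $X$ and $r>0$ we set
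\[
F_r(X):=\big\{(x,y)\in X\times X:\ |x-y|\ge r\big\}
\, .
\]
An \emph{argument} on a set $E$ of pairs of distinct points is a
continuous function $\theta:E\to\R$ such that
$y-x=|y-x|\,e^{i\theta(x,y)}$ for every $(x,y)\in E$.
\end{parag}

\begin{parag}[Spans]
\label{p-spans}
Each of the following numbers is the supremum of all $r>0$ with the
stated property, and is $0$ if there is no such $r$.
\begin{itemize}\itemsep=2pt
\item
The \emph{span} $\sigma(X)$: the set $F_r(X)$ contains a continuum $Z$
with $\pi_1(Z)=\pi_2(Z)$.
\item
The \emph{semispan} $\sigma_0(X)$ (see \cite{Le2}): the set $F_r(X)$
contains a continuum $Z$ with $\pi_1(Z)\supset\pi_2(Z)$.
\item
The \emph{symmetric span} $s(X)$: the set $F_r(X)$ contains a continuum
$Z$ with $\iota(Z)=Z$.
\item
The \emph{winding span} $w(X)$: there is no argument on $F_r(X)$.
\end{itemize}
All four are monotone with respect to inclusion, and clearly
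$s\le\sigma\le\sigma_0$.
\end{parag}

\begin{theorem}
\label{t-curve}
For every curve $K$ in the plane, $w(K)=s(K)$.
\end{theorem}

\begin{remark}
\label{r-curve}
(i)~By Lemma~\ref{l-chord} below, $w(K)$ is the supremum of
$\min|f-g|$ over all pairs of maps $f,g:S^1\to K$ of degree one.

\smallskip
(ii)~With this description the statement makes sense for curves in
$\R^3$, and there it is false. Let $K$ be the boundary of a very thin
M\"obius band whose core is a unit circle. Two points a quarter of a
period apart go around $K$ at distance about $2$. On the other hand, two
points that exchange places must at some moment be half a period apart,
and then they are very close.
\end{remark}

\bigskip
We now prove Theorem~\ref{t-curve}, starting with some general properties
of $s$.

\begin{lemma}
\label{l-basic}
Let $X$ be a plane continuum.
\begin{itemize}\itemsep=2pt
\item[(i)]
$s(X)\le w(X)$.
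\item[(ii)]
If $X_n$ are continua contained in the $\eps_n$-neighbourhood of $X$, and
$\eps_n\to0$, then $\limsup s(X_n)\le s(X)$.
\item[(iii)]
If $r>s(X)$, there is a compact set $P$ such that $F_r(X)$ is the
disjoint union of $P$ and $\iota(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)~Suppose that $\theta$ is an argument on a continuum $Z=\iota(Z)$. The
function $\theta\circ\iota-\theta$ takes values in the odd multiples of
$\pi$, hence it is a nonzero constant. This is impossible, because it
changes sign under $\iota$.

(ii)~If $F_r(X_n)$ contains an $\iota$-invariant continuum for infinitely
many $n$, a subsequence of these continua converges in the Hausdorff
distance to an $\iota$-invariant continuum in $F_r(X)$.

(iii)~Every component $C$ of $F_r(X)$ is disjoint from the component
$\iota(C)$. In a compact space components agree with quasi-components
(\cite{En}, Theorem~6.1.23), so there is a relatively open and closed set
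$U'$ that contains $C$ and misses $\iota(C)$. Then
$U:=U'\setminus\iota(U')$ is open and closed, contains $C$, and is
disjoint from $\iota(U)$. Cover $F_r(X)$ by finitely many such sets
$U_1,\dots,U_n$ and take
\[
P:=\bigcup_i\Big(U_i\setminus\bigcup_{j<i}\big(U_j\cup\iota(U_j)\big)\Big)
\, .
\qedhere
\]
\end{proof}

\begin{parag}[The cylinder]
\label{p-cyl}
Let $\Sigma$ be the quotient of $\R^2$ by the translation
$(a,b)\mapsto(a+1,b+1)$. It is a cylinder. We call $b-a$ the
\emph{height} of the point $(a,b)$, and we say that a loop in $\Sigma$ is
\emph{essential} if it is not contractible. We use the following standard
facts of plane topology (see \cite{Ne}). Let $V\subset\Sigma$ be an open
set on which the height lies strictly between two numbers $h_0<h_1$.
\begin{itemize}\itemsep=2pt
\item[(a)]
An essential loop in $V$ meets every continuum that contains both a point
of height at most $h_0$ and a point of height at least $h_1$.
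\item[(b)]
If no continuum in $\Sigma\setminus V$ joins the heights $h_0$ and $h_1$,
then $V$ contains a smooth simple essential loop.
\end{itemize}
The preimage in $\R^2$ of a simple essential loop is connected, and is
homeomorphic to a line.
\end{parag}

\begin{parag}[Pairs of points on a curve]
\label{p-pairs}
Let $K$ be a curve, parametrized by a continuous map $\gamma:\R\to K$
which is $1$-periodic and injective on $[0,1)$. The map
$(a,b)\mapsto(\gamma(a),\gamma(b))$ identifies the annulus
\[
\Sigma_0:=\{(a,b)\in\Sigma:\ 0<b-a<1\}
\]
with the set of pairs of distinct points of $K$. Under this
identification $\iota$ is induced by the affine map
$\tau(a,b):=(b,a+1)$. For $r>0$ we set
\[
V_r:=\big\{(a,b)\in\Sigma_0:\ |\gamma(b)-\gamma(a)|>r\big\}
\, .
\]
\end{parag}

\begin{lemma}
\label{l-chord}
There are an odd integer $k$ and a continuous determination $\vartheta(a,b)$
of $\arg(\gamma(b)-\gamma(a))$, defined for all $(a,b)\in\R^2$ with
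$b-a\notin\Z$, such that
\begin{equation}
\label{e-period}
\vartheta(a+1,b+1)=\vartheta(a,b)+2\pi k \, ,
\qquad
\vartheta(a,b+1)=\vartheta(a,b)
\, .
\end{equation}
Moreover $V_r$ contains a smooth simple essential loop if $r<w(K)$, and
contains no essential loop if $r>w(K)$.
\end{lemma}

\begin{proof}
Choose a continuous determination $\vartheta$ on the simply connected strip
$0<b-a<1$. Then $\vartheta\circ\tau-\vartheta$ is a constant $k\pi$ with $k$ odd.
Since $\tau^2$ is the translation by $(1,1)$, the first identity in
\eqref{e-period} holds on the strip. We use the second identity to extend
$\vartheta$, and this preserves the first.

Along an essential loop in $\Sigma_0$ the function $\vartheta$ changes by a
nonzero multiple of $2\pi k$. Hence, if $V_r$ contains such a loop, there
is no argument on $F_r(K)$ and $r\le w(K)$.

If $V_r$ contains no essential loop, then it lifts to $\R^2$, and
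$\vartheta$ gives an argument on $V_r$. So there is an argument on
$F_{r'}(K)$ for every $r'>r$, and $w(K)\le r$. Finally, if $V_r$ contains
an essential loop then it contains a smooth simple one, by (a) and (b) in
Subsection~\ref{p-cyl}.
\end{proof}

The next lemma says that, if turning is possible but exchanging is not,
then $K$ can be traversed in such a way that positions half a period
apart are always close.

\begin{lemma}
\label{l-half}
Assume that $s(K)<r<w(K)$. Then there is a continuous function
$u:\R\to\R$ such that, for every $t$,
\begin{equation}
\label{e-half}
u(t+1)=u(t)+1 \, ,
\qquad
\big|\gamma(u(t+\half))-\gamma(u(t))\big|<r
\, .
\end{equation}
\end{lemma}

\begin{proof}
Take $P$ as in Lemma~\ref{l-basic}(iii), viewed as a subset of
$\Sigma_0$, and let $\Lambda$ be a smooth simple essential loop in $V_r$.
Since $\Lambda$ is connected, we can assume that $\Lambda\subset P$. Then
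$\Lambda$ and $\iota(\Lambda)$ are disjoint essential loops, and they
bound a compact annulus $A$ with $\iota(A)=A$.

There is a smooth function $g$ on $\Sigma_0$ such that $g\circ\iota=-g$,
$g>0$ on $P$, and $0$ is a regular value of $g$. Indeed, we can start from
a smooth function $g_0$ that is positive on $P$ and negative on
$\iota(P)$, and perturb $g_0-g_0\circ\iota$ slightly. The perturbation
exists by the transversality theorem, because $\iota$ has no fixed points
and odd functions are the sections of a line bundle over the surface
$\Sigma_0/\iota$.

The zero set of $g$ in $A$ consists of finitely many disjoint circles,
contained in the interior of $A$. A transversal arc joining $\Lambda$ to
$\iota(\Lambda)$ in $A$ crosses this set an odd number of times, because
$g$ has opposite signs at its endpoints. It crosses each essential circle
an odd number of times, and each of the other circles an even number of
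times. Hence the number of essential circles is odd. The involution
$\iota$ permutes them, so one of them is $\iota$-invariant.

The preimage of this circle in $\R^2$ is a topological line, on which
$\tau$ acts without fixed points. A homeomorphism of the line without
fixed points is conjugate to the translation by $1/2$. We can therefore
parametrize this line as $t\mapsto(u(t),v(t))$ so that
\[
\big(u(t+\half),v(t+\half)\big)=\tau\big(u(t),v(t)\big)
=\big(v(t),u(t)+1\big)
\, .
\]
Thus $v(t)=u(t+\half)$ and $u(t+1)=u(t)+1$. The inequality in
\eqref{e-half} holds because $g$ does not vanish on
$F_r(K)=P\cup\iota(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-curve}]
By Lemma~\ref{l-basic}(i) it suffices to exclude that $s(K)<r<w(K)$ for
some $r$. Assume that such $r$ exists. Take $u$ as in Lemma~\ref{l-half}
and $\vartheta$, $k$ as in Lemma~\ref{l-chord}, and set
\[
\Gamma:=\gamma\circ u \, ,
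\qquad
\Theta(a,b):=\vartheta\big(u(a),u(b)\big)
\, .
\]
The function $\Theta$ is a continuous determination of
$\arg(\Gamma(b)-\Gamma(a))$ on the set where $\Gamma(a)\ne\Gamma(b)$, and
\begin{equation}
\label{e-Theta}
\Theta(a+1,b+1)=\Theta(a,b)+2\pi k
\, .
\end{equation}

\medskip
\emph{Step~1: an essential loop of distant pairs for $\Gamma$.}
The map $(a,b)\mapsto(u(a),u(b))$ induces a continuous map
$U:\Sigma\to\Sigma$. Since $u(t)-t$ is bounded, $U$ changes heights by at
most a constant $H$. On the open set $W:=U^{-1}(V_r)$ the height lies
strictly between $-H$ and $1+H$.

Suppose that a continuum in $\Sigma\setminus W$ joins these two heights.
Its image under $U$ avoids $V_r$, and contains points of height at most
$0$ and at least $1$. This contradicts Subsection~\ref{p-cyl}(a), because
$V_r$ contains an essential loop. By Subsection~\ref{p-cyl}(b), $W$
therefore contains a simple essential loop $\Lambda$. Its preimage $L$ in
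$\R^2$ is connected, and
\begin{equation}
\label{e-long}
|\Gamma(b)-\Gamma(a)|>r
\quad\text{for every $(a,b)\in L$.}
\end{equation}

\medskip
\emph{Step~2: there is $(a_0,b_0)\in L$ such that
$(a_0+\half,b_0+\half)\in L$.}
Let $\Lambda'$ be the translate of $\Lambda$ by $(-\half,-\half)$. If
these two simple essential loops were disjoint, one of them would
separate the other from the upper end of $\Sigma$, and would thus reach a
strictly larger height. But the translation preserves heights. Hence
$\Lambda$ meets $\Lambda'$.

\medskip
\emph{Step~3: two integer invariants.}
Let $(a,b)\in L$. By \eqref{e-half} and \eqref{e-long}, each of the
vectors
\[
\Gamma(b+\half)-\Gamma(a) \, ,
\qquad
\Gamma(b)-\Gamma(a-\half)
\]
differs from $\Gamma(b)-\Gamma(a)$ by a vector shorter than
$\Gamma(b)-\Gamma(a)$. So both are nonzero and make an acute angle with
$\Gamma(b)-\Gamma(a)$. There are therefore unique integers $m$ and $n$
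such that
\begin{equation}
\label{e-mn}
\begin{aligned}
\big|\Theta(a,b+\half)-\Theta(a,b)-2\pi m\big|&<\pi/2 \, ,\\
\big|\Theta(a-\half,b)-\Theta(a,b)-2\pi n\big|&<\pi/2 \, .
\end{aligned}
\end{equation}
These integers are locally constant functions of $(a,b)\in L$, and since
$L$ is connected they are constant.

\medskip
\emph{Step~4: the parity contradiction.}
Set
\begin{align*}
\alpha&:=\Theta(a_0,b_0) \, ,
&\beta&:=\Theta(a_0+\half,b_0+\half) \, ,\\
\lambda&:=\Theta(a_0,b_0+\half) \, ,
&\mu&:=\Theta(a_0-\half,b_0) \, .
\end{align*}
By \eqref{e-Theta} we have $\Theta(a_0+\half,b_0+1)=\mu+2\pi k$. We apply
\eqref{e-mn} at the two points of $L$ found in Step~2, and obtain that
the four numbers
\begin{align*}
e_1&:=\lambda-\alpha-2\pi m \, ,
&e_2&:=\mu-\alpha-2\pi n \, ,\\
e_3&:=\mu+2\pi k-\beta-2\pi m \, ,
&e_4&:=\lambda-\beta-2\pi n
\end{align*}
have absolute value less than $\pi/2$. On the other hand
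\[
e_1-e_2+e_3-e_4=2\pi\,(k-2m+2n)
\, .
\]
The left-hand side has absolute value less than $2\pi$, while the
right-hand side has absolute value at least $2\pi$ because $k$ is odd.
\end{proof}

\section{General continua and monotonicity}
\label{s3}

In this section we extend Theorem~\ref{t-curve} to all plane continua and
answer Cook's question for the symmetric span.

\begin{theorem}
\label{t-cont}
For every plane continuum $X$, $w(X)=s(X)$.
\end{theorem}

\begin{theorem}
\label{t-mono}
Let $X$ and $Y$ be plane continua such that $Y$ surrounds $X$. Then
\begin{equation}
\label{e-mono}
s(Y)\ge s(X)+2\,\dist(X,Y)
\, .
\end{equation}
\end{theorem}

\begin{corollary}
\label{c-disc}
If $D$ is the closed region bounded by a curve $K$, then $s(D)=s(K)$.
\end{corollary}

\begin{remark}
Equality holds in \eqref{e-mono} for two concentric circles. No local
connectedness or other regularity is required of $X$ and $Y$.
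\end{remark}

\bigskip
The proofs rest on the following construction. Given two points inside a
curve $J$, we extend the segment between them in both directions until it
hits $J$. There may be many pairs of hitting points, and in general none
of them depends continuously on the data. However, their algebraic number
is one, and this is enough to transfer an argument from $J$ to its
interior.

\begin{lemma}
\label{l-push}
Let $J$ be a smooth curve that surrounds a continuum $X$. Then
$w(J)\ge w(X)+2\,\dist(X,J)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the bounded component of $\C\setminus J$, fix
$\rho>w(J)$, and let $\theta$ be an argument on $F_\rho(J)$. Let $O_0$ be
the connected open set of all pairs of distinct points of $\Omega$, and
set
\[
O:=\big\{(x,y)\in O_0:\ |x-y|+\dist(x,J)+\dist(y,J)>\rho\big\}
\, .
\]
In the first two steps we construct an argument on $O$.

\medskip
\emph{Step~1: a proper map of degree one.}
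Given $(x,y)\in O_0$ and $\alpha,\beta>0$, set
\[
p:=x-\alpha\,(y-x) \, ,
\qquad
q:=y+\beta\,(y-x)
\, .
\]
For fixed $\alpha$ and $\beta$, the pair $(p,q)$ is an invertible linear
function of $(x,y)$. Hence $(x,y,\alpha,\beta)\mapsto(p,q)$ is a
submersion, and
\[
M:=\big\{(x,y,\alpha,\beta)\in O_0\times(0,+\infty)^2:\ p,q\in J\big\}
\]
is a four-dimensional manifold, which we orient as the preimage of
$J\times J$. The projection $\Pi:M\to O_0$ is proper. Indeed, if $(x,y)$
stays in a compact subset of $O_0$ and $p,q\in J$, then $\alpha$ and
$\beta$ stay in a compact subset of $(0,+\infty)$.

The degree of $\Pi$ (see \cite{Hi}, Chapter~5) is the intersection number
with $J\times J$ of the map $(\alpha,\beta)\mapsto(p,q)$, for a fixed
regular value $(x,y)$. This map is the product of two half-lines starting
in $\Omega$, and each of them has intersection number $\pm1$ with $J$.
After reversing the orientation of $M$ if necessary, $\Pi$ has
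degree~$1$.

\medskip
\emph{Step~2: transfer of the argument.}
On $\Pi^{-1}(O)$ the vector $q-p$ is a positive multiple of $y-x$, and
\[
|q-p|=|x-y|+|x-p|+|y-q|>\rho
\, ,
\]
so that $\theta(p,q)$ is defined. Let $B\subset O$ be an open ball and
let $\theta_0$ be an argument on $B$. Then $\Pi^{-1}(B)$ is partitioned
into the relatively open and closed sets
\[
M_j:=\big\{\theta(p,q)=\theta_0(x,y)+2\pi j\big\} \, ,
\qquad j\in\Z
\, .
\]
Each map $\Pi:M_j\to B$ is proper; let $n_j$ be its degree. Since the
fibres of $\Pi$ are compact, only finitely many $n_j$ are nonzero, and
$\sum_j n_j=1$. We define an argument on $B$ by
\[
\theta_B:=\theta_0+2\pi\sum_j j\,n_j
\, .
\]
If we replace $\theta_0$ by $\theta_0+2\pi$, all indices decrease by one,
and so does $\sum_j j\,n_j$. Thus $\theta_B$ does not depend on the choice
of $\theta_0$. Moreover the degrees $n_j$ do not change if $B$ is
replaced by a smaller ball. It follows that the functions $\theta_B$
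agree on overlaps, and define an argument on $O$.

\medskip
\emph{Step~3: conclusion.}
Let $d:=\dist(X,J)$. We have $\rho\ge 2d$. Otherwise $O$ would contain
all antipodal pairs of a small circle centered at a point of $X$, and
there is no argument on this set of pairs. For every $r>\rho-2d$ the set
$F_r(X)$ is contained in $O$, and hence carries an argument. Therefore
$w(X)\le\rho-2d$, and we let $\rho$ decrease to $w(J)$.
\end{proof}

\begin{lemma}
\label{l-approx}
Let $X$ be a plane continuum and $\eps>0$.
\begin{itemize}\itemsep=2pt
\item[(i)]
There is a smooth curve that surrounds $X$ and lies in the
$\eps$-neighbourhood of the boundary of $X$.
\item[(ii)]
If a continuum $Y$ surrounds $X$, there is a smooth curve that surrounds
$X$ and lies in the $\eps$-neighbourhood of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is trivial if $X$ is a point. Otherwise, let $G$ be the
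component of the complement of $X$ in the Riemann sphere that contains
$\infty$. For (ii), let $G$ be the component of the complement of $Y$ that
contains $X$. In both cases $G$ is simply connected, and is the image of
the unit disc under a conformal map. The images of the circles $|z|=t$
leave every compact subset of $G$ as $t\to1$, and have the required
properties for $t$ close to~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-cont}]
Let $J_n$ be the curves given by Lemma~\ref{l-approx}(i) for $\eps=1/n$.
By Lemma~\ref{l-basic}(i), Lemma~\ref{l-push} and Theorem~\ref{t-curve},
\[
s(X)\le w(X)\le w(J_n)=s(J_n)
\, ,
\]
and $\limsup s(J_n)\le s(X)$ by Lemma~\ref{l-basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-mono}]
Let $J_n$ be the curves given by Lemma~\ref{l-approx}(ii) for $\eps=1/n$.
Then $\dist(X,J_n)\ge\dist(X,Y)-1/n$, and as above
\[
s(J_n)=w(J_n)\ge s(X)+2\,\dist(X,Y)-2/n
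\, .
\]
We conclude by Lemma~\ref{l-basic}(ii), applied to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-disc}]
Clearly $s(K)\le s(D)$. By Lemma~\ref{l-approx}(i) there are curves $J_n$
that surround $D$ and lie in the $1/n$-neighbourhood of $K$.
Theorem~\ref{t-mono} and Lemma~\ref{l-basic}(ii) give
$s(D)\le\limsup s(J_n)\le s(K)$.
\end{proof}

\section{The span of surrounding curves}
\label{s4}

We now return to Lelek's span, and ask how small it can be for a curve
that surrounds a given continuum. Theorem~\ref{t-mono} provides a lower
bound, and the next result shows that this bound is always optimal.

\begin{theorem}
\label{t-inf}
For every plane continuum $X$,
\[
s(X)=\inf_J\sigma(J)=\inf_J\sigma_0(J)
\, ,
\]
where $J$ ranges over all curves that surround $X$. These infima are never
attained, and they do not change if $J$ is required to be smooth and to
lie in a given neighbourhood of $X$.
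\end{theorem}

Since $s(K)\le\sigma(K)$, we immediately obtain the following
alternative.

\begin{corollary}
\label{c-cook}
Let $K$ be a plane curve.
\begin{itemize}\itemsep=2pt
\item[(i)]
If $\sigma(K)=s(K)$, then $\sigma(Y)\ge\sigma(K)+2\,\dist(K,Y)$ for every
continuum $Y$ that surrounds $K$.
\item[(ii)]
If $\sigma(K)\ne s(K)$, then every neighbourhood of $K$ contains a smooth
curve $J$ that surrounds $K$ and satisfies $\sigma(J)<\sigma(K)$.
\end{itemize}
\end{corollary}

Thus Cook's question is equivalent to the question whether some plane
curve has span larger than its symmetric span. The next statement gives a
sufficient condition for the first alternative, which has to be checked
at one point only.

\begin{proposition}
\label{p-crit}
Let $D$ be the closed region bounded by a curve $K$. Assume that for every
$r>s(K)$ there is a point $q\in K$ such that the set
$\{y\in D:\ |y-q|\ge r\}$ is connected or empty. Then $\sigma(K)=s(K)$,
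and consequently \eqref{e-cook} holds for every curve $J$ that
surrounds~$K$.
\end{proposition}

\begin{remark}
(i)~The hypothesis of Proposition~\ref{p-crit} is satisfied if there is a
point $q\in K$ such that every circle centered at $q$ meets $D$ in a
connected or empty set. Such a region need be neither convex nor
starlike.

\smallskip
(ii)~If Cook's inequality fails for some inner curve $K$, then there is
$r>s(K)$ such that \emph{every} open disc of radius $r$ centered on $K$
disconnects $D$.
\end{remark}

\bigskip
It remains to prove Theorem~\ref{t-inf} and Proposition~\ref{p-crit}. The
idea for the former is the following. On a curve $K$, two points that
keep a distance larger than $w(K)$ can only make a bounded number of
turns. We replace $K$ by a nearby curve that runs back and forth along
$K$ for more turns than that.

\begin{lemma}
\label{l-bounded}
Let $K$ be a curve, let $\gamma$ be as in Subsection~\ref{p-pairs}, and
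let $r_0>s(K)$. There is a constant $N\ge1$ such that the coordinate $a$
varies by at most $N$ on every connected subset of
\[
E:=\big\{(a,b)\in\R^2:\ |\gamma(b)-\gamma(a)|\ge r_0\big\}
\, .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t-curve} there is an argument $\theta$ on $F_{r_0}(K)$,
and it is bounded because this set is compact. Take $\vartheta$ and $k$
as in Lemma~\ref{l-chord}. By \eqref{e-period}, the function
$\vartheta(a,b)-2\pi ka$ is $1$-periodic in each variable, hence bounded
on $E$. On a connected subset of $E$ the function
$\vartheta(a,b)-\theta(\gamma(a),\gamma(b))$ is constant, since it is
continuous with values in $2\pi\Z$. It follows that the oscillation of
$2\pi ka$ on such subsets is uniformly bounded, and $k\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-inf}]
If $J$ surrounds $X$, Theorem~\ref{t-mono} gives
\[
\sigma_0(J)\ge\sigma(J)\ge s(J)>s(X)
\, .
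\]
It is then enough to find, for every $r>s(X)$ and every open
neighbourhood $G$ of $X$, a smooth curve $J\subset G$ that surrounds $X$
and satisfies $\sigma_0(J)\le r$.

\medskip
\emph{Step~1: construction of $J$.}
By Lemmas~\ref{l-approx}(i) and~\ref{l-basic}(ii) there is a smooth curve
$K\subset G$ that surrounds $X$ and has $s(K)<r$. Fix $r_0$ with
$s(K)<r_0<r$. Let $\gamma$ be a regular $1$-periodic parametrization of
$K$, let $\nu$ be its unit normal, and take $N$ as in
Lemma~\ref{l-bounded}.

Choose $\eta>0$ so small that $2\eta\le r-r_0$, and that the map
$(a,h)\mapsto\gamma(a)+h\,\nu(a)$ embeds $(\R/\Z)\times[-\eta,\eta]$ in
$G\setminus X$. We set
\[
\varphi(t):=t+N\sin(2\pi t) \, ,
\qquad
\zeta(t):=\gamma(\varphi(t))+\eta\sin(2\pi t)\,\nu(\varphi(t))
\, .
\]
The map $\zeta$ is smooth and $1$-periodic. It is an immersion, because
the derivatives of $\varphi(t)$ and $\sin(2\pi t)$ never vanish together.
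If $\zeta(t)=\zeta(t')$, then $\sin(2\pi t)=\sin(2\pi t')$ and
$\varphi(t)-\varphi(t')\in\Z$, whence $t-t'\in\Z$. So $\zeta$
parametrizes a smooth curve $J\subset G$. This curve is homotopic to $K$
in $\C\setminus X$, and therefore surrounds $X$.

\medskip
\emph{Step~2: $\sigma_0(J)\le r$.}
Assume the contrary. Then the open subset
$V:=\{|x-y|>r\}$ of $J\times J$ contains a continuum $Z$ with
$\pi_1(Z)\supset\pi_2(Z)$.

We claim that $\pi_1(Z)=J$. Otherwise $I:=\pi_1(Z)$ is an arc or a point,
and $Z\subset I\times I$. In the natural order of $I$, the set $Z$
contains a pair with $x\le y$ and a pair with $x\ge y$, namely pairs whose
first entries are the endpoints of $I$. Being connected, $Z$ meets the
diagonal, which is impossible.

In particular $Z$ contains a pair with first entry $\zeta(1/4)$ and a pair
with first entry $\zeta(3/4)$. These pairs lie in the same component of
$V$, so they are joined by a path in $V$. We lift this path through
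$\zeta\times\zeta$ to a path $(t_1,t_2)$ in $\R^2$, with $t_1$ starting at
$1/4$. Since $t_1$ ends at a point of $3/4+\Z$, it takes the value $3/4$
or the value $-1/4$. In both cases $\varphi(t_1)$ varies by at least
$2N-1/2$, which is more than $N$. On the other hand, along this path
\[
\big|\gamma(\varphi(t_2))-\gamma(\varphi(t_1))\big|
\ge|\zeta(t_2)-\zeta(t_1)|-2\eta\ge r_0
\, .
\]
This contradicts Lemma~\ref{l-bounded}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-crit}]
Suppose that $s(K)<r<\sigma(K)$, and let $Z\subset F_r(K)$ be a continuum
with $\pi_1(Z)=\pi_2(Z)$. As in Step~2 above, both projections equal $K$.
Take $q$ as in the hypothesis, and set $C:=\{y\in D:\ |y-q|\ge r\}$. The
set $Z$ meets both $\{q\}\times C$ and $C\times\{q\}$. In particular $C$
is nonempty, and so it is a continuum. Hence
\[
Z\cup\iota(Z)\cup(\{q\}\times C)\cup(C\times\{q\})
\]
is an $\iota$-invariant continuum in $F_r(D)$. This gives
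$s(D)\ge r>s(K)$, contrary to Corollary~\ref{c-disc}.
\end{proof}

\end{document}
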